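\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title[A short proof for topological alignment]{A short proof of well-posedness for the topological Euler alignment system}
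\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Reynolds and Shvydkoy that the topological Euler alignment system on $\T^n$ is locally well-posed for $(\rho,u)\in H^{m+\al}\times H^{m+1}$, where $0<\al<2$ is the order of the kernel. The proof needs no $e$-quantity, no higher order coercivity bounds and no artificial viscosity. One linear estimate in $H^{\al-1}\times L^2$ gives existence, uniqueness and continuation. In dimension one we prove global existence for topological exponents $\tau\le\al$ by a maximum principle, without De Giorgi or Schauder theory. An example shows that global existence fails for every $\tau>\al$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Observations of starling flocks indicate that the influence of one bird on another is governed by how many birds are nearer, more than by how far apart the two are \cite{Bal2008}. Interactions of this kind are called topological. Shvydkoy and Tadmor \cite{ST} built them into the hydrodynamic form of the Cucker--Smale model \cite{CS2007},
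\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t+\nabla\cdot(\rho u)&=0,\\
u_t+u\cdot\nabla u&=\cC(\rho,u):=\int\phi(x,y)\,(u(y)-u(x))\,\rho(y)\dd y,
\end{aligned}
\right.
\end{equation}
by letting the kernel depend on the mass of a region $\Omega(x,y)$ that lies between the two agents:
\begin{equation}\label{e:kernel}
\phi(x,y)=\frac{h(x-y)}{|x-y|^{n+\al-\tau}\,d^{\tau}(x,y)},\qquad
d(x,y)=\Big(\int_{\Omega(x,y)}\rho\Big)^{1/n}.
\end{equation}
Here $0<\al<2$, $\tau\ge0$, and $h\ge0$ is a smooth radial function supported in $\{|z|\le r_0\}$, with $h(0)>0$. Functions on $\T^n=\R^n/2\pi\Z^n$ are regarded as periodic functions on $\R^n$, and singular integrals are principal values.

The regions are scaled copies of one Lipschitz domain $\Omega_0=-\Omega_0\subset B_1(0)$ with tips at $\pm\mathbf e_1$:
\begin{equation}\label{e:domain}
\Omega(x,x+z)=x+\tfrac12z+\tfrac12|z|\,U_z\Omega_0,
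\end{equation}
where the orthogonal matrix $U_z$ depends only on $z/|z|$ and maps $\mathbf e_1$ to $z/|z|$. For $n=1$ this is the interval between the two points. For a body of revolution, as in \cite{ST}, the choice of $U_z$ is irrelevant. In general we understand that $U_z$ can be taken smooth near each direction. Such regularity is implicit in \cite{RS}, where $d(x,x+z)$ is differentiated in $z$; see also Remark~\ref{r:piecewise}.

For metric kernels ($\tau=0$), global regularity in dimension one was proved in \cite{DKRT,ST1,ST3}. It rests on a conservation law for
\[
e=\nabla\cdot u+\cL_\phi\rho,\qquad \cL_\phi f(x)=\int\phi(x,y)(f(y)-f(x))\dd y .
\]
Shvydkoy and Tadmor \cite{ST} found that this one-dimensional law survives for topological kernels, and obtained global solutions from it by De Giorgi's method and Schauder estimates. Reynolds and Shvydkoy \cite{RS} then proved local well-posedness in every dimension. They show that $\cL_\phi$ is coercive from $H^{m+\al}$ to $H^m$, estimate the equations for $u$ and $e$ term by term, and check that the estimates survive a viscous regularization. Lear, Reynolds and Shvydkoy \cite{LRS} shortened the coercivity proof and used paraproducts to obtain a continuation criterion in Lipschitz norms, again by way of $e$.

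The purpose of this note is to give a simpler proof of the main theorem of \cite{RS}.

\begin{theorem}\label{t:main}
Let $0<\al<2$, $\tau\ge0$, and let $m\ge n+14$ be an integer. Suppose that $u_0\in H^{m+1}(\T^n)$, $\rho_0\in H^{m+\al}(\T^n)$ and $\rho_0>0$.
\begin{itemize}
\item[(i)] For some $T_0>0$, depending on the data, the system \eqref{e:main}--\eqref{e:kernel} has exactly one solution with
\begin{equation}\label{e:class}
u\in C_w([0,T_0);H^{m+1})\cap L^2([0,T_0);H^{m+1+\frac\al2}),\qquad
\rho\in C_w([0,T_0);H^{m+\al}).
\end{equation}
\item[(ii)] If $n=1$ and $\tau\le\al$, the solution is global, and \eqref{e:class} holds for every finite $T_0$.
\end{itemize}
\end{theorem}

The subscript in $C_w$ refers to weak continuity, although the proof gives strong continuity too. We have not tried to optimize the threshold for $m$.

The condition in (ii) needs a comment. The one-dimensional clause of \cite[Theorem 1.2]{RS} relies on the theory of \cite{ST}, which is quoted there for $\tau\le\al$, but the condition is not repeated in the statement. It cannot be dropped, so (ii) covers all the parameters for which the clause is true.

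\begin{proposition}\label{p:blowup}
Let $n=1$ and $\tau>\al$. For all large $\lambda$, the solution with data $\rho_0=1$, $u_0=-\lambda\sin x$ cannot be continued in the class \eqref{e:class} beyond the time $3/\lambda$.
\end{proposition}

The difficulty in (i) is that the usual energy estimate for $\rho$ in $H^{m+\al}$ asks for $m+1+\al$ derivatives of $u$, while dissipation supplies $m+1+\frac\al2$. This is why $e$ is used in \cite{RS,LRS}. The loss disappears if one adds norms of dyadic blocks \emph{before} squaring them. At frequency $2^j$, to leading order,
\[
\ddt\|u_j\|_2\le-c\,2^{j\al}\|u_j\|_2,\qquad \ddt\|\rho_j\|_2\le C\,2^j\|u_j\|_2,
\]
so $\|u_j\|_2+\ep2^{j(\al-1)}\|\rho_j\|_2$ does not grow when $\ep$ is small. This computation is unaffected by Fourier truncation, and it applies equally to derivatives and to differences of solutions. All error terms coming from the kernel are of just two types, which are treated in Lemma~\ref{l:two}.

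For (ii) we pass to mass coordinates, where $1/\rho$ solves an equation without drift. One integration by parts shows that this equation is monotone in the averages of $1/\rho$. A H\"older bound then follows from the maximum principle, for all $\al$ at once.

Several ingredients are borrowed. Block-by-block estimates of this type go back to Chemin and Lerner \cite{CL} and, for compressible fluids, to Danchin \cite{Danchin}; see \cite{BMTX,DMPW} for metric alignment. Freezing the coefficients, integrating by parts in $z$, and using the divergence theorem on $\Omega(x,y)$ are devices of \cite{RS}, and Lemma~\ref{l:diff} is a version of the appendix of that paper. Equation \eqref{e:v} is the $e$-law of \cite{ST}, and the pointwise bounds on the density follow the idea of that work. Mass coordinates were applied to topological alignment by Leslie and Peszek \cite{LP}, who treat bounded and purely topological kernels. The H\"older estimate is a two-point argument in the manner of \cite{BCI,IL,KNV}, with a small exponent as in \cite{Silvestre}. A modulus of continuity was propagated for the metric model in \cite{DKRT}. No result of these papers is assumed below. We use only textbook facts on Sobolev spaces and Littlewood--Paley blocks \cite{BCD}.

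Section~\ref{s:prelim} fixes notation. Section~\ref{s:op} contains the bounds on the alignment operator, and Section~\ref{s:apriori} the a priori estimate. Part (i) is proved in Section~\ref{s:local}, part (ii) in Section~\ref{s:1d}, and Proposition~\ref{p:blowup} in Section~\ref{s:blowup}. Two elementary Fourier estimates are proved in the Appendix.

\section{Preliminaries}\label{s:prelim}

We measure a solution by a high norm and a low norm,
\[
Y_m=\|u\|_{H^{m+1}}^2+\|\rho\|_{H^{m+\al}}^2,\qquad
Q=\|u\|_{C^\ell}+\|\rho\|_{C^\ell}+(\min\rho)^{-1},\qquad \ell=\lfloor m/2\rfloor+3 .
\]
Since $m\ge n+14$, we have $H^{m-1}\subset C^\ell$ and $\ell>\frac n2+3$. If two orders of differentiation add up to at most $m+2$, the smaller one is at most $\ell-2$. In Sections~\ref{s:op}--\ref{s:local} we work under a bound $Q\le M$. The constants $c,C$, and those implied by $\lesssim$, may depend on $M$, $m$ and the parameters of the model.

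Let
\[
S_zf(x)=f(x+z),\qquad \de_zf=S_zf-f,\qquad A_zf(x)=\fint_{\Omega(x,x+z)}f .
\]
These operators commute with derivatives in $x$. The volume of $\Omega(x,x+z)$ is a constant multiple of $|z|^n$. Hence
\begin{equation}\label{e:C}
\cC(\rho,u)=\int\Theta(S_z\rho,A_z\rho)\,\de_zu\;\mu(z)\dd z,\qquad \Theta(s_1,s_2)=s_1s_2^{-\tau/n},
\end{equation}
where $\mu(z)$ is a positive multiple of $h(z)|z|^{-n-\al}$. Freezing the coefficient at $z=0$ gives $-\kappa\Lambda u$, where
\[
\kappa=\rho^{1-\tau/n},\qquad \Lambda f=-\int\de_zf\;\mu(z)\dd z .
\]
The symbol of $\Lambda$ is $\int(1-\cos z\cdot\xi)\mu(z)\dd z$. As $h\ge0$ and $h(0)>0$, the symbol of $1+\Lambda$ is comparable to $\langle\xi\rangle^\al$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

Call a continuous function $K_z(x)$, $x\in\T^n$, $|z|\le r_0$, \emph{admissible} if it is Lipschitz in $z$ uniformly in $x$, and put $[K]=\|K\|_\infty+\|\nabla_zK\|_\infty$. For $f\in C^1$, both $S_zf$ and
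\[
A_zf(x)=\fint_{\Omega_0}f\big(x+\tfrac12z+\tfrac12|z|U_z\theta\big)\dd\theta
\]
are admissible, with norm $\lesssim\|f\|_{C^1}$ and with value $f$ at $z=0$. Products and smooth functions of admissible functions are admissible. By Taylor's formula,
\begin{equation}\label{e:pv}
|K_z\de_zf+K_{-z}\de_{-z}f|\lesssim[K]\,\|f\|_{C^2}|z|^2 .
\end{equation}
So the principal value $\int K_z\de_zf\,\mu\dd z$ converges uniformly and is $O([K]\|f\|_{C^2})$. In particular, $\cC$ is a locally Lipschitz map from $\{\rho\in C^1:\rho>0\}\times C^2$ to $C^0$.

Finally, $\Delta_j$, $j\ge0$, are the usual smooth inhomogeneous Littlewood--Paley projections, and $f_j=\Delta_jf$. Thus $\|f\|_{H^s}^2\sim\sum_j2^{2js}\|f_j\|_2^2$ for every real $s$.

\section{Bounds on the alignment operator}\label{s:op}

The next proposition says that both derivatives and differences of $\cC$ have the principal part $-\kappa\Lambda$.

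\begin{proposition}\label{p:C}
Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ belong to $H^{m+\al}\times H^{m+1+\frac\al2}$ and satisfy $Q\le M$. Then, for $|\beta|\le m+1$,
\begin{align}
\|\p^\beta\cC(\rho,u)+\kappa\Lambda\p^\beta u\|_2&\lesssim\|u\|_{H^{m+1+\al/2}}+\|\rho\|_{H^{m+\al}},\label{e:Cder}\\
\|\cC(\rho,u)-\cC(\tilde\rho,\tilde u)+\kappa\Lambda(u-\tilde u)\|_2&\lesssim\|u-\tilde u\|_{H^{\al/2}}+\|\rho-\tilde\rho\|_{H^{\al-1}}.\label{e:Cdiff}
\end{align}
\end{proposition}

It rests on the following two estimates.

\begin{lemma}\label{l:two}
Let $K$ be admissible, let $f,g\in C^2$, and let $T_z$ be either $S_z$ or $A_z$. Then
\begin{align}
\Big\|\int K_z\,\de_zg\;\mu\dd z+K_0\Lambda g\Big\|_2&\lesssim[K]\,\|g\|_{H^{\al/2}},\label{e:I}\\
\Big\|\int K_z\,\de_zf\;T_zg\;\mu\dd z\Big\|_2&\lesssim[K]\,\|f\|_{C^2}\|g\|_{H^{\al-1}}.\label{e:II}
\end{align}
\end{lemma}

\begin{proof}
We may assume $[K]=\|f\|_{C^2}=1$. Let $D_z$ be $\de_z$ or one of the operators $z_lA_z\p_i$. By Lemma~\ref{l:diff}, for every even function $\omega(z)=O(|z|^{-n-\al})$,
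\begin{equation}\label{e:D}
\Big\|\int\omega(z)D_z\varphi\dd z\Big\|_2\lesssim\|\varphi\|_{H^\al},\qquad
\int_{|z|\le r_0}\frac{\|D_z\varphi\|_2}{|z|^{n+\al-1}}\dd z\lesssim\|\varphi\|_{H^{\al/2}} .
\end{equation}
Since $|K_z-K_0|\le|z|$, the second inequality gives \eqref{e:I}.

For \eqref{e:II}, write $g=\bar g+\sum_i\p_i\varphi_i$, where $\bar g$ is the mean of $g$ and $\varphi_i=\p_i\Delta^{-1}(g-\bar g)\in C^2$. Then $|\bar g|+\|\varphi_i\|_{H^\al}\lesssim\|g\|_{H^{\al-1}}$, and the contribution of $\bar g$ is controlled by \eqref{e:pv}. It remains to take $g=\p_i\varphi$ and to bound the integral in \eqref{e:II} by $\|\varphi\|_{H^\al}$. We split
\[
K_z\de_zf=K_0\,z\cdot\nabla f+r_z,\qquad r_z=(K_z-K_0)\de_zf+K_0(\de_zf-z\cdot\nabla f),
\]
and note that $|r_z|\lesssim|z|^2$ and $|\nabla_zr_z|\lesssim|z|$.

\medskip\noindent
{\sc Case $T_z=A_z$.} The integral equals
\[
\sum_lK_0\,\p_lf\int\mu\;z_lA_z\p_i\varphi\dd z+\int r_z\,\mu\,A_z\p_i\varphi\dd z .
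\]
The last integrand is $\lesssim|z|^{1-n-\al}\sum_l|z_lA_z\p_i\varphi|$. So the two terms are bounded by the two inequalities in \eqref{e:D}.

\medskip\noindent
{\sc Case $T_z=S_z$.} We have $S_z\p_i\varphi=\p_{z_i}\de_z\varphi$. Integrate by parts over $|z|>\ep$. On the sphere $|z|=\ep$, the product $K_z\de_zf\,\de_z\varphi$ is an even function of $z$ plus $O(\ep^3)$, while the normal is odd. The boundary term is therefore $O(\ep^{2-\al})$, and the integral equals
\[
-\sum_lK_0\,\p_lf\int\p_{z_i}(z_l\mu)\,\de_z\varphi\dd z-\int\p_{z_i}(r_z\mu)\,\de_z\varphi\dd z .
\]
Here $\p_{z_i}(z_l\mu)$ is even and $O(|z|^{-n-\al})$, and $\p_{z_i}(r_z\mu)=O(|z|^{1-n-\al})$. So \eqref{e:D} applies again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:C}]
In \eqref{e:Cder} we may assume that $\rho$ and $u$ are smooth. Indeed, mollification increases neither $Q$ nor the right side, and the function on the left converges in distributions. By the product and chain rules, $\p^\beta$ of \eqref{e:C} is a sum of integrals
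\[
\int\Theta^{(r)}(S_z\rho,A_z\rho)\,\prod_{i=1}^rT^i_z\p^{\beta_i}\rho\;\;\de_z\p^{\beta_0}u\;\mu\dd z,\qquad \beta_0+\dots+\beta_r=\beta,
\]
where $\Theta^{(r)}$ is a partial derivative of order $r$, each $T_z^i$ is $S_z$ or $A_z$, and $\beta_1,\dots,\beta_r\ne0$. By \eqref{e:I}, the single term with $r=0$ is $-\kappa\Lambda\p^\beta u$ up to an error $\lesssim\|u\|_{H^{m+1+\al/2}}$.

In any other term, select a multi-index of greatest length. The remaining ones have length at most $\ell-2$, so the corresponding derivatives are bounded in $C^2$. Absorb $\Theta^{(r)}$ and the unselected density factors into an admissible $K$ with $[K]\lesssim1$. If $\beta_0$ was selected, then $|\beta_0|\le m$, and \eqref{e:I} bounds the term by $\|u\|_{H^{m+\al}}\le\|u\|_{H^{m+1+\al/2}}$. If some $\beta_i$ with $i\ge1$ was selected, \eqref{e:II} bounds the term by $\|\p^{\beta_i}\rho\|_{H^{\al-1}}\le\|\rho\|_{H^{m+\al}}$. This proves \eqref{e:Cder}.

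For \eqref{e:Cdiff}, put $\eta=\rho-\tilde\rho$ and $\rho_\theta=\tilde\rho+\theta\eta$. Then
\[
\cC(\rho,u)-\cC(\tilde\rho,\tilde u)=\cC(\rho,u-\tilde u)+\int\big(K^1_zS_z\eta+K^2_zA_z\eta\big)\,\de_z\tilde u\;\mu\dd z,
\]
with the admissible coefficients $K_z^i=\int_0^1\p_i\Theta(S_z\rho_\theta,A_z\rho_\theta)\dd\theta$. Apply \eqref{e:I} to the first term and \eqref{e:II} to the second.
\end{proof}

\begin{remark}\label{r:piecewise}
A piecewise smooth choice of $U_z$, which exists for every $\Omega_0$, is also allowed. The coefficients then satisfy $|K_z-K_0|\lesssim|z|$ everywhere, and $|\nabla_zK|\lesssim1$ off finitely many conical hypersurfaces. The only change is in the integration by parts above. There $r_z$ jumps by $O(|z|^2)$ across these hypersurfaces, and the additional surface integrals are bounded in $L^2$ by $C\|\varphi\|_{H^{\al/2}}\int_0^{r_0}s^{-\al/2}\dd s$.
\end{remark}

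\section{A priori estimates}\label{s:apriori}

Let $P$ be either the identity or the projection $P_N$ onto the frequencies $|\xi|\le N$. We treat the system and its truncations together:
\begin{equation}\label{e:P}
\rho_t+P\,\nabla\cdot(\rho u)=0,\qquad u_t+P(u\cdot\nabla u)=P\,\cC(\rho,u),\qquad (\rho,u)=P(\rho,u).
\end{equation}

\begin{proposition}\label{p:apriori}
Let $(\rho,u)\in C([0,T];C^\ell)$ solve \eqref{e:P}, with $Q\le M$, with $Y_m$ bounded, and with $u\in L^2(0,T;H^{m+1+\frac\al2})$. Then $(\rho,u)\in C([0,T];H^{m+\al}\times H^{m+1})$, and
\begin{equation}\label{e:apriori}
Y_m(t)+\int_0^t\|u\|_{H^{m+1+\al/2}}^2\dd s\le Ce^{Ct}\,Y_m(0),
\end{equation}
where $C=C(M)$ does not depend on $P$ or $T$.
\end{proposition}

This follows from a linear estimate, which will also give uniqueness.

\begin{lemma}[Linear estimate]\label{l:linear}
Let $(\rho,u)\in C([0,T];C^\ell)$ satisfy $Q\le M$. Suppose that $\eta=P\eta\in L^\infty_tH^{\al-1}$ and $w=Pw\in L^\infty_tL^2\cap L^2_tH^{\al/2}$ solve
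\begin{equation}\label{e:linear}
\eta_t+P(u\cdot\nabla\eta+\rho\,\nabla\cdot w)=PG,\qquad
w_t+P(u\cdot\nabla w+\kappa\Lambda w)=PF,
\end{equation}
where, for almost every $t$,
\begin{equation}\label{e:FG}
\|F\|_2+\|G\|_{H^{\al-1}}\lesssim\|w\|_{H^{\al/2}}+\|\eta\|_{H^{\al-1}} .
\end{equation}
Then $(\eta,w)\in C([0,T];H^{\al-1}\times L^2)$, and
\[
\|w(t)\|_2^2+\|\eta(t)\|_{H^{\al-1}}^2+\int_0^t\|w\|_{H^{\al/2}}^2\dd s\le Ce^{Ct}\big(\|w(0)\|_2^2+\|\eta(0)\|_{H^{\al-1}}^2\big).
\]
The same is true, with the same proof, if $(\eta,w)$ is a finite list of solutions of \eqref{e:linear} and all norms are those of the whole list.
\end{lemma}

\begin{proof}
The blocks $(\eta_j,w_j)$ are trigonometric polynomials, absolutely continuous in time. They solve \eqref{e:linear} with $F,G$ replaced by
\begin{align*}
F^j&=\Delta_jF-[\Delta_j,u]\cdot\nabla w-[\Delta_j,\kappa]\Lambda w,\\
G^j&=\Delta_jG-[\Delta_j,u]\cdot\nabla\eta-[\Delta_j,\rho]\nabla\cdot w .
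\end{align*}
Use Lemma~\ref{l:comm} with $s=0$ for $F^j$ and with $s=\al-1$ for $G^j$. Since $\al-1\le\al/2$, we obtain
\begin{equation}\label{e:FGj}
\sum_j\Big(\|F^j\|_2^2+2^{2j(\al-1)}\|G^j\|_2^2\Big)\lesssim\|w\|_{H^{\al/2}}^2+\|\eta\|_{H^{\al-1}}^2 .
\end{equation}
Expanding $\de_z|f|^2=2f\cdot\de_zf+|\de_zf|^2$ gives the identity $2f\cdot\Lambda f=\Lambda|f|^2+\int|\de_zf|^2\mu\dd z$, familiar from \cite{CC}. Therefore
\[
\int\kappa\,w_j\cdot\Lambda w_j\dd x=\frac12\iint\kappa\,|\de_zw_j|^2\mu\dd z\dd x+\frac12\int|w_j|^2\Lambda\kappa\dd x\ge(c\,2^{j\al}-C)\|w_j\|_2^2 .
\]
Test the equations for $w_j$ and $\eta_j$ with $w_j$ and $\eta_j$. The projection $P$ drops out, and the transport terms are controlled by $\|\nabla\cdot u\|_\infty$. Dividing by the norms, we find for almost every $t$
\begin{align*}
\ddt\|w_j\|_2+c\,2^{j\al}\|w_j\|_2&\le C\|w_j\|_2+\|F^j\|_2,\\
\ddt\|\eta_j\|_2&\le C\,2^j\|w_j\|_2+C\|\eta_j\|_2+\|G^j\|_2 .
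\end{align*}
(On the set of times where a norm vanishes, its derivative vanishes almost everywhere.) Now put
\[
E_j=\|w_j\|_2+\ep\,2^{j(\al-1)}\|\eta_j\|_2,\qquad \ep=\frac{c}{2C},\qquad E^2=\sum_jE_j^2\sim\|w\|_2^2+\|\eta\|_{H^{\al-1}}^2 .
\]
Half of the dissipation absorbs the coupling term, so that
\[
E_j'+\frac c2\,2^{j\al}\|w_j\|_2\le R_j:=CE_j+\|F^j\|_2+\ep\,2^{j(\al-1)}\|G^j\|_2 .
\]
Multiply by $2E_j$, use $E_j\ge\|w_j\|_2$, and integrate:
\begin{equation}\label{e:Ej}
E_j^2(t)+c\int_0^t2^{j\al}\|w_j\|_2^2\dd s\le E_j^2(0)+2\int_0^tE_jR_j\dd s .
\end{equation}
By \eqref{e:FGj}, $\sum_jE_jR_j\lesssim E\,(E+\|w\|_{H^{\al/2}})$. Summing \eqref{e:Ej} over $j$ and applying the inequalities of Young and Gr\"onwall proves the estimate. Inequality \eqref{e:Ej} also shows that $\sum_j\sup_tE_j^2<\infty$, which gives the continuity in time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:apriori}]
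We apply the lemma to the list $(\eta,w)=(\p^\beta\rho,\p^\beta u)_{|\beta|\le m+1}$, for which
\[
\|w\|_2^2+\|\eta\|_{H^{\al-1}}^2\sim Y_m,\qquad \|w\|_{H^{\al/2}}\sim\|u\|_{H^{m+1+\al/2}} .
\]
Differentiating \eqref{e:P} gives \eqref{e:linear}. The alignment term contributes to $F$ the function estimated in \eqref{e:Cder}. Every other term of $F$ is a product of two derivatives of $u$, and every term of $G$ is a product of a derivative of $u$ and a derivative of $\rho$. In each product both orders are at most $m+1$, and their sum is at most $m+2$. The factor of lower order is thus bounded in $C^1$, so it is a bounded multiplier on $H^s$ for $|s|\le1$. Hence the products in $F$ are $\lesssim\|u\|_{H^{m+1}}$ in $L^2$, and those in $G$ are $\lesssim\|u\|_{H^{m+\al}}+\|\rho\|_{H^{m+\al}}$ in $H^{\al-1}$. This verifies \eqref{e:FG}.
\end{proof}

\section{Galerkin approximation and local existence}\label{s:local}

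We now prove Theorem~\ref{t:main}(i), together with a continuation criterion.

\medskip\noindent
{\sc Existence.} For $P=P_N$, the system \eqref{e:P} is a finite-dimensional ODE with a locally Lipschitz right side on the open set $\{\rho>0\}$. Let $Z_N=(\rho_N,u_N)$ be its solution with data $P_N(\rho_0,u_0)$, and let $M=Q(\rho_0,u_0)+2$. For large $N$ we have $Q(Z_N(0))\le M-1$. As long as $t\le1$ and $Q(Z_N)\le M$, the solution continues to exist, it is bounded in $H^m$ by \eqref{e:apriori}, and $\p_tZ_N$ is bounded in $L^2$ by \eqref{e:pv}. By interpolation,
\begin{equation}\label{e:equi}
\|Z_N(t)-Z_N(t')\|_{C^\ell}\lesssim\|Z_N(t)-Z_N(t')\|_{H^{m-1}}\le C(M,Y_m(0))\,|t-t'|^{1/m}.
\end{equation}
Consequently $Q(Z_N)<M$ on an interval $[0,T_0]$ whose length depends only on upper bounds for $M$ and $Y_m(0)$.

By \eqref{e:equi} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T_0];H^{m-1})$, hence in $C([0,T_0];C^\ell)$. Since $\cC$ is continuous on $C^1\times C^2$, the limit is a classical solution of \eqref{e:main}. It inherits \eqref{e:apriori} by lower semicontinuity. Proposition~\ref{p:apriori} with $P=I$ then shows that it is continuous in $H^{m+\al}\times H^{m+1}$.

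\medskip\noindent
{\sc Uniqueness.} On a compact time interval, a solution of class \eqref{e:class} is continuous in $C^\ell$ by compactness of the embedding, and its density stays positive along characteristics. So any two solutions $(\rho,u)$ and $(\tilde\rho,\tilde u)$ satisfy $Q\le M$ there, for some $M$. Their difference $(\eta,w)=(\rho-\tilde\rho,u-\tilde u)$ solves \eqref{e:linear} with $P=I$ and
\[
G=-w\cdot\nabla\tilde\rho-\eta\,\nabla\cdot\tilde u,\qquad
F=-w\cdot\nabla\tilde u+\cC(\rho,u)-\cC(\tilde\rho,\tilde u)+\kappa\Lambda w .
\]
Condition \eqref{e:FG} holds by \eqref{e:Cdiff}. If the data agree, Lemma~\ref{l:linear} gives $(\eta,w)=0$.

\medskip\noindent
{\sc Continuation.} Suppose that a solution exists on $[0,T)$, $T<\infty$, and that
\begin{equation}\label{e:criterion}
\sup_{t<T}Q(t)<\infty .
\end{equation}
By \eqref{e:apriori}, $Y_m$ is bounded on $[0,T)$ and $u\in L^2(0,T;H^{m+1+\frac\al2})$. The time of existence starting from any $t<T$ is then bounded below, so the solution extends beyond $T$ in the class \eqref{e:class}.

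\section{Global existence in dimension one}\label{s:1d}

Let $n=1$, and consider a solution on $[0,T)$, $T<\infty$. To prove Theorem~\ref{t:main}(ii) it suffices to verify \eqref{e:criterion}. In this section constants may depend on $T$ and on the data, but not on $t<T$.

\medskip\noindent
{\sc Step 1: mass coordinates.} This step is valid for every $\tau\ge0$. Let $\mass=\int_\T\rho_0$, and define $X(a,t)$, $a\in\R$, by
\[
\int_0^{X(a,0)}\rho_0\dd x=a,\qquad X_t=u(X,t).
\]
Conservation of mass gives $\rho(X,t)X_a=1$, and so $d(X(a),X(b))=|a-b|$. The functions
\[
v=X_a=1/\rho(X,t),\qquad V=X_t=u(X,t)
\]
are $\mass$-periodic, and $v$ and $v_t=V_a$ are continuous in time with values in $C^{m-1}$. From now on $\de_z$ and $A_z$ act in the variable $a$, so that $A_zv(a)=\int_0^1v(a+\theta z)\dd\theta$ and $\de_zX=zA_zv$. Put $p=1+\al-\tau$ and $\psi(r)=h(r)|r|^{-p}$. The substitution $y=X(a+z)$ turns the momentum equation into $V_t=\cN V$, where
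\begin{equation}\label{e:N}
\cN f=\int\psi(\de_zX)\,\de_zf\,\frac{\dd z}{|z|^\tau}=\int K_z\,\de_zf\,\frac{\dd z}{|z|^{1+\al}},\qquad K_z=\frac{h(zA_zv)}{(A_zv)^{p}} .
\end{equation}
The principal value is preserved: the excluded set $|y-X(a)|<\ep$ is symmetric in $z$ up to a set of length $O(\ep^2)$, on which the integrand is $O(\ep^{-\al})$.

Since $X(a+\mass)=X(a)+2\pi$, we have $K_z=0$ for $|z|\ge R:=\mass\lceil r_0/2\pi\rceil$. Applying \eqref{e:pv} to the differentiated integrand gives
\begin{equation}\label{e:crude}
\|\cN v\|_{C^i}\le C\big(\|v\|_{C^{i+2}},\|1/v\|_\infty\big),\qquad 0\le i\le m-3 .
\end{equation}
For $z\ne0$ we have $\p_a[\psi(\de_zX)\de_zV]=\p_t[\psi(\de_zX)\de_zv]$. Integrate this against $|z|^{-\tau}$ over $|z|>\ep$ and let $\ep\to0$. The result is $\p_a\cN V=\p_t\cN v$ in distributions, that is, $\p_t(V_a-\cN v)=0$. Thus
\begin{equation}\label{e:v}
v_t=\cN v+q(a),
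\end{equation}
where $q\in C^{m-3}$ is determined by the data. As $K_z\ge0$, the maximum principle yields
\begin{equation}\label{e:upper}
\|V(t)\|_\infty\le\|u_0\|_\infty,\qquad 0<v(a,t)\le\|v(0)\|_\infty+t\|q\|_\infty .
\end{equation}
Lastly, $K_z\de_zv$ and its $a$-derivatives change sign under $(a,z)\mapsto(a+z,-z)$. So for periodic $f\in C^1$ and $0\le k\le m-3$, integrating in $a$ over a period,
\begin{equation}\label{e:sym}
\int f\,\p_a^k\cN v\dd a=-\frac12\iint_{|z|<R}\p_a^k(K_z\de_zv)\,\de_zf\,\frac{\dd z\dd a}{|z|^{1+\al}} .
\end{equation}

\medskip\noindent
{\sc Step 2: the lower bound on $v$.} From here on $\tau\le\al$. Then $p\ge1$, so $\psi$ is not integrable at the origin. Choose $B$ so large that $\psi_B=\min\{\mass^{-\tau}\psi,B\}$ satisfies $\int_{-\pi}^\pi\psi_B\ge\|q\|_\infty+1$. Let $a$ be a minimum point of $v(\cdot,t)$, and let $x=X(a,t)$. The integrand of $\cN v(a)$ is nonnegative. We return to the variable $r=\de_zX$ and keep only $|r|\le\pi$, where $|z|\le\mass$:
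\[
\cN v(a)\ge\int_{-\pi}^{\pi}\psi_B(r)\big(1-v(a)\rho(x+r)\big)\dd r\ge\|q\|_\infty+1-B\mass\,v(a).
\]
Hence $v_t\ge1-B\mass v$ at every minimum point, and $v\ge\min\{\min v(0),(B\mass)^{-1}\}$. Together with \eqref{e:upper}, this confines $v$ to a compact interval $I\subset(0,\infty)$ for $t<T$.

\medskip\noindent
{\sc Step 3: a monotone form of the equation.} Since $|h(zA_zv)-h(0)|\lesssim\min\{1,z^2\}$, replacing $h$ by $h(0)$ in \eqref{e:N} changes $\cN v$ by a bounded function. Fix $a$ and write $y=v(a)$, $A=A_zv(a)$ and $H=\int_y^As^{-p}\dd s$. From $v(a+z)=\p_z(zA)$ we get
\[
A^{-p}\,\de_zv=A^{-p}(A-y)+z\,\p_zH .
\]
Integrate the last term by parts against $|z|^{-1-\al}$ over $|z|>\ep$. The function $H$ is bounded, is $C^2$ in $z$, and vanishes at $z=0$. So the boundary term $-\ep^{-\al}(H|_{z=\ep}+H|_{z=-\ep})$ tends to zero, and \eqref{e:v} gives
\begin{equation}\label{e:mono}
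|v_t-\cG v|\le C_1,\qquad \cG v(a)=\int_\R\Gamma\big(A_zv(a),v(a)\big)\frac{\dd z}{|z|^{1+\al}},
\end{equation}
where
\[
\Gamma(A,y)=h(0)\Big(A^{-p}(A-y)+\al\int_y^As^{-p}\dd s\Big).
\]
The point of this form is that
\[
\p_A\Gamma=h(0)\,A^{-p-1}(\tau A+py)>0 .
\]
Only the values $A,y\in I$ occur in \eqref{e:mono}. We redefine $\Gamma(\cdot,y)$ outside $I$ as its affine $C^1$ extension. Then, for some $c_0>0$ and all $A\in\R$, $y\in I$,
\begin{equation}\label{e:Gamma}
\Gamma(y,y)=0,\qquad c_0\le\p_A\Gamma\le C,\qquad |\p_A^2\Gamma|\le C .
\end{equation}

\medskip\noindent
{\sc Step 4: the H\"older bound.} We claim that the seminorm $[v(t)]_{C^\gamma}$ stays below $L$, if $0<\gamma\le\min\{\frac\al2,\frac14\}$ is small and $L>[v(0)]_{C^\gamma}$ is large. Otherwise, there is a first time $t>0$ at which it equals $L$. As $v$ is periodic and $C^1$, at that time there are points $a,b$ such that
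\[
\omega:=v(a)-v(b)=L|\xi|^\gamma,\qquad \xi=a-b,\qquad 0<|\xi|\le\mass,\qquad v_t(a)-v_t(b)\ge0 .
\]
For every real $s$, comparing $v(a+s\xi)$ with $v(b)$, and $v(b-s\xi)$ with $v(a)$, gives
\[
v(a+s\xi)\le v(a)+\omega(|1+s|^\gamma-1),\qquad v(b-s\xi)\ge v(b)-\omega(|1+s|^\gamma-1).
\]
Let $g(s)=\gamma s/2$ for $|s|\le1$, and $g(s)=(1+|s|)^\gamma-1$ for $|s|>1$. Average the last two inequalities between $0$ and $s$, using $(1+s)^\gamma-1\le\gamma s$ for $|s|\le1$. We find
\[
J_a(s):=v(a)+\omega g(s)-A_{s\xi}v(a)\ge0,\qquad J_b(s):=A_{-s\xi}v(b)-v(b)+\omega g(s)\ge0 .
\]
Near $s=-1$ these inequalities cannot both be sharp, because the two averages are taken over almost the same interval. Indeed, for $s=-r$ with $\frac23\le r\le1$,
\[
A_{-r\xi}v(a)-A_{r\xi}v(b)=\frac1r\int_0^{1-r}\big[v(b+(\theta+r)\xi)-v(b+\theta\xi)\big]\dd\theta\le\frac{1-r}{r}\,\omega\le\frac\omega2 .
\]
Therefore
\begin{equation}\label{e:gain}
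J_a+J_b\ge\omega-\gamma\omega-\frac\omega2\ge\frac\omega4\qquad\text{on }[-1,-\tfrac23].
\end{equation}
Next, $g$ is odd on $[-1,1]$, and $\omega\le|I|$. For $|s|>1$ we have $0\le g(s)\le\gamma(1+|s|)^{\al/2}\log(1+|s|)$. So \eqref{e:Gamma} gives, for $y\in I$,
\begin{equation}\label{e:loss}
\Big|\int_\R\Gamma\big(y\pm\omega g(s),y\big)\frac{\dd s}{|s|^{1+\al}}\Big|\le C_2\,\gamma\,\omega,
\end{equation}
with $C_2$ independent of $\gamma$ and $L$. Also by \eqref{e:Gamma},
\begin{align*}
\Gamma\big(A_{s\xi}v(a),v(a)\big)&\le\Gamma\big(v(a)+\omega g(s),v(a)\big)-c_0J_a(s),\\
\Gamma\big(A_{-s\xi}v(b),v(b)\big)&\ge\Gamma\big(v(b)-\omega g(s),v(b)\big)+c_0J_b(s).
\end{align*}
Substitute $z=s\xi$ in $\cG v(a)$ and $z=-s\xi$ in $\cG v(b)$. By \eqref{e:gain} and \eqref{e:loss},
\[
\cG v(a)-\cG v(b)\le\frac{\omega}{|\xi|^\al}\Big(2C_2\gamma-\frac{c_0}{12}\Big)\le-\frac{c_0}{24}\,L\,\mass^{\gamma-\al},
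\]
provided $\gamma\le c_0/(48C_2)$. On the other hand, the left side is at least $-2C_1$, by \eqref{e:mono} and $v_t(a)\ge v_t(b)$. For large $L$ this is a contradiction. Hence $\|v(t)\|_{C^\gamma}\le C$ on $[0,T)$.

\medskip\noindent
{\sc Step 5: higher derivatives.} Let $k=\ell+2$. Then $k\le m-3$, because $m\ge15$. Write
\[
\p_a^k(K_z\de_zv)=K_z\,\de_z\p_a^kv+W_z .
\]
For $|z|<R$, the remainder $W_z$ is a sum of products
\begin{equation}\label{e:products}
\de_z\p_a^{k_0}v\,\prod_{i=1}^{\nu}A_z\p_a^{k_i}v,\qquad k_0+\dots+k_\nu=k,\quad k_0\le k-1,\quad k_1,\dots,k_\nu\ge1,
\end{equation}
with bounded coefficients. Fix a small $\ep\in(0,\al/2)$ with $3\ep\le\gamma\al/(2k+2)$, such that $\sigma:=\frac\al2+\ep<1$. Put $S=k+\sigma$ and $s=S-2\ep$, so that $k<s<k+\frac\al2$. For $0<r\le k$ and $\theta=r/S$ we have $\gamma(1-\theta)\ge3\ep$. Hence, by Step 4,
\[
\|v_j\|_{2/\theta}\le\|v_j\|_\infty^{1-\theta}\|v_j\|_2^\theta\lesssim2^{-j(\gamma(1-\theta)+s\theta)}\|v\|_{H^s}^\theta\le2^{-j(r+\ep)}\|v\|_{H^s}^\theta .
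\]
Take $r=k_i$, $i\ge1$, and $r=k_0+\sigma$. Bernstein's inequality and summation over $j$ give
\[
\|A_z\p_a^{k_i}v\|_{2S/k_i}\lesssim\|v\|_{H^s}^{k_i/S},\qquad
\|\de_z\p_a^{k_0}v\|_{2S/(k_0+\sigma)}\lesssim|z|^\sigma\|v\|_{H^s}^{(k_0+\sigma)/S}.
\]
H\"older's inequality in \eqref{e:products} now yields $\|W_z\|_2\lesssim|z|^\sigma\|v\|_{H^s}$.

Apply $\p_a^k$ to \eqref{e:v}, test with $\p_a^kv$, and use \eqref{e:sym}. Since $K_z\ge0$ everywhere and $K_z\ge c$ for $|z|\le c$,
\begin{align*}
\ddt\|\p_a^kv\|_2^2+c\|v\|_{H^{k+\al/2}}^2
&\lesssim1+\|v\|_{H^k}^2+\int_{|z|<R}\|W_z\|_2\,\|\de_z\p_a^kv\|_2\frac{\dd z}{|z|^{1+\al}}\\
&\lesssim1+\|v\|_{H^s}\|v\|_{H^{k+\al/2}} .
\end{align*}
In the last line we used $\|\de_z\p_a^kv\|_2\lesssim|z|^{\al/2}\|v\|_{H^{k+\al/2}}$ and $\sigma>\al/2$. Since $s<k+\frac\al2$ and $\|v\|_2\le C$, interpolation and Young's inequality give $\ddt\|\p_a^kv\|_2^2\le C$.

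Thus $v$ is bounded in $H^{\ell+2}\subset C^{\ell+1}$. By \eqref{e:crude}, $V_a=\cN v+q$ is bounded in $C^{\ell-1}$, and $V$ itself is bounded by \eqref{e:upper}. Since $\p_x=v^{-1}\p_a$ and $v\in I$, we conclude that $Q$ is bounded on $[0,T)$. This is \eqref{e:criterion}, and the proof of Theorem~\ref{t:main} is complete. \qed

\section{Breakdown for \texorpdfstring{$\tau>\al$}{tau > alpha}}\label{s:blowup}

\begin{proof}[Proof of Proposition~\ref{p:blowup}]
Suppose that the solution exists on $[0,3/\lambda]$. In the notation of Step 1 above, $\mass=2\pi$, $v(\cdot,0)=1$ and $q=-\lambda\cos a$. By \eqref{e:upper}, $0<v\le4$, so $|\de_zX|\le4|z|$. As $\tau>\al$, the primitive $\Psi(r)=\int_0^r\psi$ exists, and $|\Psi(r)|\le C|r|^{\tau-\al}$. Moreover, $K_z\de_zv\,|z|^{-1-\al}=\p_a\Psi(\de_zX)\,|z|^{-\tau}$. Use \eqref{e:sym} with $k=0$ and integrate by parts in $a$:
\[
\Big|\int\cos a\;\cN v\dd a\Big|=\frac12\Big|\iint_{|z|<R}\Psi(\de_zX)\,\de_z\sin a\,\frac{\dd z\dd a}{|z|^\tau}\Big|\le C\int_{|z|<R}|z|^{1-\al}\dd z=:C_3,
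\]
where $C_3$ does not depend on $\lambda$. Equation \eqref{e:v} then gives
\[
\int_0^{2\pi}v(a,3/\lambda)\cos a\dd a\le-3\pi+\frac{3C_3}{\lambda}.
\]
But $v>0$ and $\int_0^{2\pi}v\dd a=2\pi$, so the left side is at least $-2\pi$. This is impossible for $\lambda>3C_3/\pi$.
\end{proof}

\section{Appendix: two Fourier estimates}

\begin{lemma}\label{l:diff}
The inequalities \eqref{e:D} hold for $D_z=\de_z$ and for $D_z=z_lA_z\p_i$.
\end{lemma}

\begin{proof}
In both cases $D_z$ is a Fourier multiplier whose symbol satisfies
\[
|\widehat D_z(\xi)|\lesssim\min\{1,|z||\xi|\},\qquad |\widehat D_z(\xi)+\widehat D_{-z}(\xi)|\lesssim|z|^2|\xi|^2 .
\]
This is clear for $e^{\mathrm iz\cdot\xi}-1$. The other symbol is $\mathrm iz_l\xi_i\nu_z(\xi)$, with $\nu_z(\xi)=\fint_{\Omega(0,z)}e^{\mathrm iy\cdot\xi}\dd y$. For it, the bounds follow from $|\nu_z|\le1$, from $|\nu_{\pm z}-1|\le|z||\xi|$, and from the divergence theorem, which gives
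\[
|\xi_i\nu_z(\xi)|\le\frac{|\p\Omega(0,z)|}{|\Omega(0,z)|}=\frac C{|z|}.
\]
Since $\omega$ is even, we obtain, uniformly in $\ep$,
\[
\Big|\int_{|z|>\ep}\omega(z)\widehat D_z(\xi)\dd z\Big|\lesssim\int\min\{1,|z|^2|\xi|^2\}\frac{\dd z}{|z|^{n+\al}}\lesssim|\xi|^\al .
\]
This proves the first inequality. For the second, $\|D_z\varphi\|_2\lesssim|z|^{\al/2}\|\varphi\|_{H^{\al/2}}$, and $|z|^{1-n-\al/2}$ is locally integrable.
\end{proof}

The second estimate is a standard commutator bound; compare \cite[Chapter 2]{BCD}. With derivatives to spare on the coefficient, its proof is short.

\begin{lemma}\label{l:comm}
For $|s|\le1$ and $\ell>\frac n2+3$,
\[
\Big(\sum_j2^{2js}\|[\Delta_j,b]f\|_2^2\Big)^{1/2}\lesssim\|b\|_{C^\ell}\|f\|_{H^{s-1}} .
\]
\end{lemma}

\begin{proof}
Let $\chi_j$ be the symbol of $\Delta_j$. Consider the sequence-valued function $\Xi(\xi)=(2^{js}\chi_j(\xi))_{j\ge0}$, measured in the Euclidean norm. It satisfies $|\nabla\Xi(\xi)|\lesssim\langle\xi\rangle^{s-1}$. Since $|s-1|\le2$,
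\[
|\Xi(\xi+\zeta)-\Xi(\xi)|\lesssim|\zeta|\max_{0\le\theta\le1}\langle\xi+\theta\zeta\rangle^{s-1}\lesssim\langle\zeta\rangle^3\langle\xi\rangle^{s-1}.
\]
By Parseval's identity, for $b=e^{\mathrm i\zeta\cdot x}$ the left side of the lemma is $\lesssim\langle\zeta\rangle^3\|f\|_{H^{s-1}}$. For general $b$, sum its Fourier series and use $\sum_\zeta\langle\zeta\rangle^3|\hat b(\zeta)|\lesssim\|b\|_{H^\ell}\lesssim\|b\|_{C^\ell}$.
\end{proof}

\end{document}
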